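\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\nd}{nd}
\newcommand{\LL}{\mathbb{L}}

\title{The kernel face theorem from the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Xiao determined the pseudo-effective classes on a compact K\"ahler manifold that are annihilated by a product of nef classes. We give a short proof of their theorem. It rests on one inequality between intersection numbers, obtained by applying the Hodge index theorem once to each factor of the product. This inequality replaces both Hall--Rado theorems and the Morse type bigness criterion used in the original argument.
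\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hodge index theorem}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $\omega$ is a fixed K\"ahler class. Our tool is the mixed Hodge index theorem \cite{Gro90,DN06}. Passing to the limit from K\"ahler classes to nef classes, it reads as follows.
\begin{quote}
(\textbf{MHIT})
\emph{If $\Gamma$ is a product of $n-2$ nef classes, then the form $(x,y)\mapsto x\cdot y\cdot\Gamma$ on $H^{1,1}(X,\mathbb{R})$ has at most one positive eigenvalue.}
\end{quote}

\subsection{Motivation}
Let $\mathcal{L}=\{L_1,\dots,L_{n-1}\}$ be a collection of nef classes, with product $\LL=L_1\cdots L_{n-1}$. In \cite[Theorem A]{HX25}, Hu and Xiao answered the following question.
\begin{quote}
(\textbf{KF})
\emph{Which pseudo-effective $(1,1)$ classes $\alpha$ satisfy $\LL\cdot\alpha=0$?}
\end{quote}
After splitting $\alpha$ into a movable class $M$ and an effective divisor, their proof uses four ingredients:
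\begin{enumerate}
\item the Hall--Rado criterion for the vanishing of a product of nef classes \cite[Theorem B]{HX22};
\item its extension to Lorentzian polynomials \cite[Theorem 3.7]{HX23b}, applied to $L\mapsto L^{n-1}\cdot M$;
\item an argument with the equality case of the Hodge index inequality \cite[Proposition 4.5]{HX25};
\item the Morse type bigness criterion for movable classes \cite{Xia14}, which builds on \cite{Pop16} and thus on Yau's solution of the Calabi conjecture.
\end{enumerate}
We know of no other proof. The recent work \cite{Hu26} uses deeper Hodge theory to treat a related question, the full kernel of a product of nef classes under positivity assumptions. Our aim is to replace (1)--(4) by one elementary inequality.

\subsection{The main results}

\subsubsection{The kernel face}
Write $[m]=\{1,\dots,m\}$ and $L_I=\sum_{i\in I}L_i$, with $L_\emptyset=0$. Let $\nd$ denote the numerical dimension (see Section \ref{sec nd}), and put
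$$\nd(\mathcal{L})=\min_{\emptyset\neq I\subset[n-1]}\{\nd(L_I)-|I|+n-1\}.$$
For a prime divisor $D$ and a nef class $L$, put $\nd_D(L)=\max\{k: L^k\cdot[D]\neq0\}$.

\begin{thrmx}[Hu--Xiao]\label{main}
Let $n\geq2$ and let $\mathcal{L}=\{L_1,\dots,L_{n-1}\}$ be a collection of nef classes on $X$. Set $F=\ker\LL\cap\Psef^1(X)$, and consider
\begin{itemize}
\item[(a)] the classes of prime divisors $D$ with $\nd_D(L_I)<|I|$ for some $I\subset[n-1]$;
\item[(b)] the movable classes $M$ with $\nd(L_I+M)=\nd(L_I)=|I|$ for some $I\subset[n-1]$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item If $\nd(\mathcal{L})\leq n-2$, then $\LL=0$ and $F=\Psef^1(X)$.
\item If $\nd(\mathcal{L})=n-1$, then the classes (a) and (b) generate the cone $F$.
\item If $\nd(\mathcal{L})=n$, then the classes (a) generate $F$, and $0$ is the only movable class in $F$.
\end{enumerate}
\end{thrmx}

This is the first main theorem of \cite{HX25}, in its full generality. The Brunn--Minkowski results of that paper are independent of it and are not treated here.

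\subsubsection{A bound for the numerical dimension}
The key observation is that the index set in (b) can be written down in advance. It consists of the factors of $\LL$ that $\LL$ itself annihilates.

\begin{thrmx}\label{bound}
Let $L_1,\dots,L_{n-1}$ be nef classes on $X$ with $\LL\neq0$, and set
$$I_0=\{i\in[n-1]:\LL\cdot L_i=0\}.$$
Then every pseudo-effective class $\alpha$ with $\LL\cdot\alpha=0$ satisfies $\nd(\alpha)\leq|I_0|$.
\end{thrmx}

Taking $\alpha=L_{I_0}+M$ gives the movable part of Theorem \ref{main}. Taking $\alpha$ nef gives the Hall--Rado criterion, and with it the divisorial part.

To prove Theorem \ref{bound} for nef $\alpha$, we add $\alpha$ to each factor $L_i$ with $i\in I_0$, and $\omega$ to each remaining factor. By (\textbf{MHIT}), each addition multiplies the intersection number with $\alpha$ by at most a constant. The same constant works on every modification of $X$, so the argument covers pseudo-effective classes too.

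Two ideas are borrowed. Exchanging the factors one at a time for a K\"ahler class is the method of \cite[Proposition 4.5]{HX25}, which corresponds to $I_0=\emptyset$. The quadratic inequality that we iterate is classical, and was iterated in \cite{HX23a} to prove reverse Khovanskii--Teissier inequalities. What we add is the use of $I_0$ to decide how each factor is enlarged, and the resulting uniform estimate.

\subsection{Organization}
Section \ref{sec pre} recalls the standard notions. Section \ref{sec key} proves the inequality and Theorem \ref{bound}. Section \ref{sec face} deduces Theorem \ref{main}. Apart from basic properties of currents, the results we quote are (\textbf{MHIT}), the divisorial Zariski decomposition and resolution of singularities. The original proof needs all three as well.

\section{Preliminaries}\label{sec pre}

\subsection{Positivity}
A real $(p,p)$ class is pseudo-effective (psef) if it contains a closed positive current. Such classes form a closed convex cone $\Psef^p(X)$, and we write $\alpha\leq\beta$ when $\beta-\alpha$ is psef. A $(1,1)$ class is nef if it is a limit of K\"ahler classes. It is movable if it is a limit of classes $\pi_*A$, where $\pi:Y\to X$ is a modification from a compact K\"ahler manifold and $A$ is a K\"ahler class on $Y$. Pulling back $(1,1)$ classes by such a K\"ahler modification preserves nefness, pseudo-effectivity and intersection numbers.

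The product of a psef class with nef classes is psef. We will use the following basic facts.
\begin{itemize}
\item[(P1)] If $A_i\leq B_i$ are nef classes, then $A_1\cdots A_n\leq B_1\cdots B_n$. To see this, change one factor at a time.
\item[(P2)] If $0\neq\Theta\in\Psef^p(X)$, then $\Theta\cdot\omega^{n-p}>0$. This number is the mass of a nonzero positive current.
\item[(P3)] If the $L_i$ are nef, $\Theta$ is psef and $L_I^{|I|}\cdot\Theta=0$, then $\Theta\cdot\prod_{i\in I}L_i=0$. Indeed, all terms in the expansion of $L_I^{|I|}\cdot\Theta$ are psef, so all vanish by (P2).
\end{itemize}

\begin{thrm}[Divisorial Zariski decomposition \cite{Bou04}]\label{zariski}
Each $\alpha\in\Psef^1(X)$ is a finite sum $\alpha=M+\sum_j c_j[D_j]$, where $M$ is movable, the $D_j$ are prime divisors and $c_j>0$.
\end{thrm}

\subsection{Positive product and numerical dimension}\label{sec nd}
As in \cite{HX25}, the numerical dimension of $\alpha\in\Psef^1(X)$ is
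$$\nd(\alpha)=\max\{k:\langle\alpha^k\rangle\neq0\},$$
where $\langle\alpha^k\rangle\in\Psef^k(X)$ is the positive product \cite{BDPP13}. By (P2), only the degree of this class matters. By the definition of the positive product, that degree is
\begin{equation}\label{posprod}
\langle\alpha^k\rangle\cdot\omega^{n-k}
=\lim_{\varepsilon\to0^+}\ \sup\ N_1\cdots N_k\cdot(\pi^*\omega)^{n-k}.
\end{equation}
Here the supremum runs over K\"ahler modifications $\pi:Y\to X$ and K\"ahler classes $N_1,\dots,N_k\leq\pi^*(\alpha+\varepsilon\omega)$ on $Y$. In particular, $\nd$ is increasing with respect to $\leq$, and $\nd(L)=\max\{k:L^k\neq0\}$ for nef $L$.

The next lemma is standard; we include its proof.

\begin{lem}\label{easy}
Let $L$ be nef, $M$ movable and $0\leq k\leq n-1$. If $\nd(L+M)\leq k$, then $L^k\cdot M=0$.
\end{lem}

\begin{proof}
Write $M=\lim_j\pi_{j*}A_j$, and let $\theta_j$ be a K\"ahler form in $A_j$. The closed positive current $\pi_j^*\pi_{j*}\theta_j$ equals $\theta_j$ outside a proper analytic subset, so it dominates $\theta_j$. Hence, for fixed $\varepsilon>0$ and large $j$,
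$$A_j\leq\pi_j^*\pi_{j*}A_j\leq\pi_j^*(M+\varepsilon\omega).$$
The K\"ahler class $\pi_j^*L+A_j$ is therefore admissible in (\ref{posprod}) for $\alpha=L+M$, and
$$(\pi_j^*L+A_j)^{k+1}\cdot(\pi_j^*\omega)^{n-k-1}\geq L^k\cdot\pi_{j*}A_j\cdot\omega^{n-k-1}.$$
Letting $j\to\infty$ and then $\varepsilon\to0$ gives $0\geq L^k\cdot M\cdot\omega^{n-k-1}$. Now apply (P2).
\end{proof}

\section{Enlarging the factors}\label{sec key}

\subsection{Fenchel's inequality}
For mixed volumes, the following inequality goes back to Fenchel \cite{Fen36}. See \cite{BH20,HX23a} for its versions for Lorentzian polynomials and nef classes.

\begin{lem}\label{fenchel}
Let $q(x,y)=x\cdot y\cdot\Gamma$, where $\Gamma$ is a product of $n-2$ nef classes. Then for all nef classes $x,y,z$,
$$q(x,x)\,q(y,z)\leq2\,q(x,y)\,q(x,z).$$
\end{lem}

\begin{proof}
This is clear if $q(x,x)=0$, so we may assume $q(x,x)=1$. Write $y=sx+y'$ and $z=tx+z'$, where $s=q(x,y)\geq0$, $t=q(x,z)\geq0$ and $y',z'\in x^\perp$. Since $q(y,y)\geq0$ and $q(z,z)\geq0$, we have $-q(y',y')\leq s^2$ and $-q(z',z')\leq t^2$. By (\textbf{MHIT}), $-q$ is positive semi-definite on $x^\perp$. The Cauchy--Schwarz inequality then gives $q(y,z)=st+q(y',z')\leq2st$.
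\end{proof}

\subsection{The key inequality}

\begin{prop}\label{key}
Let $L_1,\dots,L_{n-1},N,H$ be nef classes on a compact K\"ahler manifold of dimension $n$, and let $I\subset[n-1]$. Suppose that $\delta,V>0$ satisfy
$$\LL\cdot H\geq\delta,\qquad \LL\cdot L_i\geq\delta\ \text{ for all }i\notin I,\qquad (L_{[n-1]}+N+H)^n\leq V.$$
Then
$$N^{|I|+1}\cdot H^{n-1-|I|}\leq\Big(1+\frac{2V}{\delta}\Big)^{n-1}\,\LL\cdot N.$$
\end{prop}

\begin{proof}
Put $L_i'=L_i+N$ for $i\in I$, and $L_i'=L_i+H$ for $i\notin I$. Consider the numbers
$$a_i=N\cdot L_1'\cdots L_i'\cdot L_{i+1}\cdots L_{n-1},\qquad 0\leq i\leq n-1.$$
We have $a_0=\LL\cdot N$ and $a_{n-1}\geq N^{|I|+1}\cdot H^{n-1-|I|}$. So it suffices to prove that $\delta(a_i-a_{i-1})\leq2Va_{i-1}$ for each $i\in[n-1]$.

Fix $i$ and set
$$q(x,y)=x\cdot y\cdot L_1'\cdots L_{i-1}'\cdot L_{i+1}\cdots L_{n-1}.$$
Then $a_{i-1}=q(N,L_i)$ and $a_i=q(N,L_i')$. By (P1), we have $q(L_i,y)\geq\LL\cdot y$ for every nef $y$, and both $q(N,H)$ and $q(L_i,H)$ are at most $V$.

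If $i\in I$, then $a_i-a_{i-1}=q(N,N)$, and Lemma \ref{fenchel} with $x=N$ gives
$$\delta\,q(N,N)\leq q(L_i,H)\,q(N,N)\leq2\,q(N,H)\,q(N,L_i)\leq2Va_{i-1}.$$
If $i\notin I$, then $a_i-a_{i-1}=q(N,H)$, and Lemma \ref{fenchel} with $x=L_i$ gives
\[\delta\,q(N,H)\leq q(L_i,L_i)\,q(N,H)\leq2\,q(L_i,H)\,q(L_i,N)\leq2Va_{i-1}.\qedhere\]
\end{proof}

\subsection{Bounding the numerical dimension}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $|I_0|<k\leq n$. We must show that $\langle\alpha^k\rangle=0$. Choose $I$ with $I_0\subset I\subset[n-1]$ and $|I|=k-1$. Let $\delta$ be the least of the numbers $\LL\cdot\omega$ and $\LL\cdot L_i$ for $i\notin I$. It is positive by (P2) and the definition of $I_0$. Choose a K\"ahler class $S\geq L_{[n-1]}+\alpha+2\omega$, and put $V=S^n$ and $C=(1+2V/\delta)^{n-1}$.

Let $0<\varepsilon\leq1$, and let $\pi,N_1,\dots,N_k$ be as in (\ref{posprod}). The average $N=\frac1k(N_1+\dots+N_k)$ is nef and satisfies $N\leq\pi^*(\alpha+\varepsilon\omega)$. In particular,
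$$\pi^*L_{[n-1]}+N+\pi^*\omega\leq\pi^*S.$$
By (P1), Proposition \ref{key} applies to the classes $\pi^*L_i$, $N$ and $H=\pi^*\omega$, with the constants $\delta$ and $V$. It gives
$$k^{-k}\,N_1\cdots N_k\cdot H^{n-k}\leq N^k\cdot H^{n-k}\leq C\,\pi^*\LL\cdot N\leq C\,\LL\cdot(\alpha+\varepsilon\omega)=C\varepsilon\,\LL\cdot\omega.$$
The constant $C$ does not depend on $\varepsilon$, $\pi$ or the $N_j$. So the limit in (\ref{posprod}) is zero, and $\langle\alpha^k\rangle=0$ by (P2).
\end{proof}

\section{The kernel face on the pseudo-effective cone}\label{sec face}

\subsection{The Hall--Rado criterion}
We first recover \cite[Theorem B]{HX22}.

\begin{cor}\label{hallrado}
Let $L_1,\dots,L_m$ be nef classes on $X$, where $1\leq m\leq n$. Then $L_1\cdots L_m=0$ if and only if $\nd(L_I)<|I|$ for some $I\subset[m]$.
\end{cor}

\begin{proof}
The ``if'' part is (P3) with $\Theta=[X]$. Conversely, let $p$ be the least index with $L_1\cdots L_p=0$. Consider the product of $n-1$ nef classes
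$$\LL'=L_1\cdots L_{p-1}\cdot\omega^{n-p}.$$
By (P2), $\LL'\cdot\omega>0$. Thus Theorem \ref{bound} applies to $\LL'$, and its set $I_0$ lies in $[p-1]$. For $I=I_0\cup\{p\}$ we have $\LL'\cdot L_I=0$, whence $\nd(L_I)\leq|I_0|<|I|$.
\end{proof}

\subsection{Characterization of the kernel face}

\begin{proof}[Proof of Theorem \ref{main}]
The condition $\nd(\mathcal{L})\leq n-2$ says that $\nd(L_I)<|I|$ for some $I$. By Corollary \ref{hallrado}, this is equivalent to $\LL=0$, which proves (1). From now on we assume $\nd(\mathcal{L})\geq n-1$. Then $\LL\neq0$, and $\nd(L_I)\geq|I|$ for all $I$.

The classes (a) lie in $F$ by (P3). The classes (b) lie in $F$ by Lemma \ref{easy} and (P3).

Conversely, let $\alpha\in F$ and write $\alpha=M+\sum_jc_j[D_j]$ as in Theorem \ref{zariski}. Since $\LL$ is non-negative on psef classes, it annihilates $M$ and every $[D_j]$.

\emph{The divisorial part.} Let $D=D_j$, and let $\nu:\widetilde D\to D\subset X$ be a resolution, with $\widetilde D$ a compact K\"ahler manifold of dimension $n-1$. Then $\nu^*L_1\cdots\nu^*L_{n-1}=\LL\cdot[D]=0$. Corollary \ref{hallrado} on $\widetilde D$ gives a set $I$ with $(\nu^*L_I)^{|I|}=0$. Pushing forward, we get $L_I^{|I|}\cdot[D]=0$. So $[D]$ is of type (a).

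\emph{The movable part.} Let $I_0=\{i:\LL\cdot L_i=0\}$. Then $\LL\cdot(L_{I_0}+M)=0$, and Theorem \ref{bound} gives the last inequality in
$$|I_0|\leq\nd(L_{I_0})\leq\nd(L_{I_0}+M)\leq|I_0|.$$
So equality holds throughout, and $M$ is of type (b). This proves (2).

If $\nd(\mathcal{L})=n$, then $\nd(L_I)>|I|$ for every nonempty $I$. The last display, which holds for any movable $M\in F$, then forces $I_0=\emptyset$ and $\nd(M)=0$. Lemma \ref{easy} with $L=0$ and $k=0$ gives $M=0$. This proves (3).
\end{proof}

\begin{rmk}
The proof also gives the refinements in \cite[Proposition 4.7 and Theorem 4.8]{HX25}. In (a), only components of negative parts of Zariski decompositions are needed. In (b), the single set $I_0$ suffices.

Moreover, when $\LL\neq0$, the set $I_0$ is the largest set $I$ with $\nd(L_I)=|I|$. Indeed, for such an $I$, (P3) with $\Theta=L_I$ gives $\LL\cdot L_I=0$, so $I\subset I_0$. In \cite[Lemma 2.10]{HX25}, the existence of this largest set is derived from the submodularity of $\nd$.
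\end{rmk}

\begin{rmk}
The bigness criterion yields one further fact in \cite[Theorem 4.2]{HX25}: a class of type (b) satisfies $M\leq\lambda L_I$ for some $\lambda>0$. This is not part of Theorem \ref{main}, and our argument neither uses nor reproves it.
\end{rmk}

\end{document}
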